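\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\la{\langle}
\def\ra{\rangle}
\def\tr{\mathrm{tr}}
\def\id{\mathrm{id}}
\def\ob{\overline{1}}
\begin{document}

\begin{center}
{\Large\bf The range of entanglement near quantum phase transitions in matrix product chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider an arbitrary family of normal matrix product states depending analytically on a parameter $g$, and study the distance beyond which two long blocks of spins are separable. We prove that as $g\to0$ this distance is always asymptotic to $c\,g^{-\alpha}(\ln 1/g)^{\beta}$, with $\alpha$ rational and $\beta=0$ or $1$, and we identify both exponents from the transfer matrix. The power is set by the longest scale on which the slow modes fail to commute. It can be any rational fraction, from zero to one, of the correlation length exponent. A weaker form of the law holds for two single sites. For the deformed AKLT chain we also show that negativity detects all two-site entanglement, on finite rings as well, and we obtain the finite size scaling function in closed form.
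\end{abstract}

\section{Introduction}

A spin chain in its ground state can supply entanglement to parties who hold distant parts of it, and such chains are therefore of interest both in quantum information and in condensed matter physics. Entanglement behaves differently from ordinary correlations. It may vanish beyond a few sites at a critical point \cite{Osterloh}, and its range may diverge where there is no transition at all \cite{Amico}. Several questions arise when a parameter of the chain approaches a singular point. When does the range of entanglement diverge? By what law? Is it a new length, or is it fixed by the correlation lengths? How does a finite size affect it?

Matrix product states \cite{FNW,KSZ} are a natural setting for these questions, since they are exact ground states of local Hamiltonians and can undergo phase transitions \cite{Wolf}. Alipour, Karimipour and Memarzadeh \cite{AKM} studied one family of spin one states. They found that the negativity of two sites extends to a distance of about $\ln 3/4|g|$, and observed numerically a scaling form $f(Ng)/N$ on rings of $N$ sites. Recently Ferydouni, Jackson and Scalet \cite{FJS} proved that in every normal matrix product state, two blocks of any size are separable beyond a finite distance. For long blocks this distance, which we call $\ell$, is the number of iterations after which the transfer matrix breaks entanglement. For a fixed channel this number was studied in \cite{LG,RJP} and bounded from above and below in \cite{HRS}. To our knowledge its behavior near a general transition has not been determined. We determine it here for every analytic family, in any bond dimension. The results are as follows.

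1- As $g\to0^+$,
\begin{equation}\label{main}
\ell(g)\simeq c\,g^{-\alpha}\Big(\ln\frac1g\Big)^{\beta},\qquad c>0,\quad \alpha\in\mathbb{Q}_{\geq0},\quad\beta\in\{0,1\},
\end{equation}
where $\simeq$ means that the ratio of the two sides tends to one.

2- The exponent $\alpha$ is the least $a\geq0$ for which the modes with correlation length much larger than $g^{-a}$ commute in the limit. The logarithm is absent exactly when the limiting dynamics on the scale $g^{-\alpha}$ breaks entanglement after a finite time. If the correlation length diverges as $g^{-\nu}$, then $\alpha/\nu$ can be any rational number in $[0,1]$, with either value of $\beta$.

3- A law of the form (\ref{main}) also holds for one site and a long block. For two single sites it gives the largest scale on which a finite fraction of the pairs is entangled.

4- In the spin one chain of \cite{AKM}, two sites are separable exactly when their negativity vanishes. On even rings the scaling function for neighbors is $f(x)=4x/(1+e^{2x})$.

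We begin with the formalism.

\section{Matrix Product States}

A set of $D\times D$ matrices $A_i$, with $D\geq2$, defines a state on a ring with amplitudes $\tr(A_{i_1}\cdots A_{i_N})$. We write $A_I$ for the product along a word $I$. The state is \emph{normal} if, for some $w$, the $A_I$ of length $w$ span all $D\times D$ matrices. The same is then true of longer words. We call a block of at least $w$ consecutive sites \emph{long}.

\subsection{Gauge transformations}

For a normal state the map $X\mapsto\sum_iA_iXA_i^\dagger$ has a simple eigenvalue $\Lambda>0$ with positive definite left and right eigenvectors, and all its other eigenvalues are smaller in modulus \cite{Sanz}. Write the left eigenvector as $S^\dagger S$. The replacement $A_i\to\Lambda^{-1/2}SA_iS^{-1}$ does not change the state, and it makes
\begin{equation}
T(X)=\sum_iA_iXA_i^\dagger
\end{equation}
trace preserving. Thus $T$ is a channel. It has a unique fixed state $\rho>0$, whose eigenvalues are the Schmidt weights across a cut of the infinite chain.

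\subsection{Entanglement of two distant blocks}

Let $J(\Phi)=\sum_{ab}\Phi(|a\ra\la b|)\otimes|a\ra\la b|$. A completely positive map $\Phi$ is \emph{entanglement breaking} (EB) if $J(\Phi)$ is separable, or equivalently if it has Kraus operators of rank one \cite{HSR}. The EB channels form a closed set. We also use the theorem of \cite{GB}, that $1+\Delta$ is separable whenever $\Delta$ is Hermitian and $\|\Delta\|_2\leq1$.

Two blocks of the infinite chain with $n$ sites between them have the density matrix
$\la I,K|\omega_n|I',K'\ra=\tr[A_IT^n(A_K\rho A_{K'}^\dagger)A_{I'}^\dagger]$. That is,
\begin{equation}\label{omega}
\omega_n=(V\otimes V')\big(1\otimes J(T^n)\otimes\rho\big)(V\otimes V')^\dagger ,
\end{equation}
where $V|a,b\ra=\sum_I\la a|A_I|b\ra\,|I\ra$ for the first block, and $V'$ is defined likewise for the second. The \emph{range} $R$ of the two blocks is the least $n\geq1$ such that $\omega_{n'}$ is separable for all $n'\geq n$.

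For a long block $V$ is injective, so it can be undone locally. Hence all pairs of long blocks have the same range,
\begin{equation}
\ell=\min\{n:\ T^n\ \text{is EB}\},
\end{equation}
and $R\leq\ell$ for any other pair. Moreover $J(T^{n+1})$ arises from $J(T^n)$ by a completely positive map on either one of its two factors. So if at least one block is long, $\omega_n$ is entangled for all $1\leq n<R$.

\subsection{Families of states}

From now on the original matrices $A_i(g)$ are analytic at $g=0$, and the state is normal for small $g>0$. Nothing is assumed at $g=0$. One value of $w$ serves for all small $g>0$, since a nonzero analytic determinant has isolated zeros.

By Puiseux's theorem, the convergent Laurent series in fractional powers of $g$ form an algebraically closed field. Eigenvalues, eigenvectors, Jordan decompositions and Cholesky factors can all be computed in this field. Hence there is an integer $q$ such that the matrices in the above gauge, and all the spectral data of $T_g$, are meromorphic at zero in
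\[
t=g^{1/q}.
\]
Such a function converges as $g\to0$ if it is bounded along one sequence, and if it is real it has constant sign for small $g$. In particular $T_g$ converges to a channel $T_0$.

\section{Matrix Product States on Spin 1 Chains}

\subsection{The state of two sites}

The family of \cite{KSZ} studied in \cite{AKM} is
\[
A_0=\mathrm{diag}(1,\sigma),\qquad A_1=-\sqrt2\,g\,\sigma_+,\qquad A_{\ob}=\sqrt2\,\sigma_-,\qquad\sigma=\pm1 .
\]
Our normalization is the one that gives the transfer eigenvalues $1\pm2g,\sigma,\sigma$ quoted in \cite{AKM}. By a gauge transformation and on-site phases we may take $g>0$ and $A_{\pm1}=\sqrt{2g}\,\sigma_\pm$. Since $\sigma_z$ anticommutes with $\sigma_\pm$, further on-site signs turn the chain with $\sigma=-1$ into the chain with $\sigma=1$, with $\sigma_z^N$ inserted on one bond. Put
\[
\tau=\sigma^N,\qquad C_n=\tfrac12\big[(1+2g)^n+(1-2g)^n\big],\qquad S_n=\tfrac12\big[(1+2g)^n-(1-2g)^n\big].
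\]
The $n$-th power of the unnormalized transfer matrix acts on diagonal matrices as $\left(\begin{smallmatrix}C_n&S_n\\S_n&C_n\end{smallmatrix}\right)$ and fixes off-diagonal ones. The inserted matrix multiplies the latter by $\tau$.

Take two sites on a ring of $N\geq4$ sites, separated by arcs of $n$ and $m=N-2-n$ sites. Their state $\omega$ is real, and is invariant under rotations about $z$, spin flip and exchange of the sites. It is therefore fixed by seven entries, and contracting the two arcs gives
\begin{equation}\label{entries}
\begin{aligned}
p_0&=\omega_{00,00}=2(C_{N-2}+\tau),& p_1&=\omega_{10,10}=2gS_{N-2},\\
p_+&=\omega_{11,11}=4g^2S_nS_m,& p_-&=\omega_{1\ob,1\ob}=4g^2C_nC_m,\\
u&=\omega_{10,01}=2g(S_m+\tau S_n),& v&=\omega_{1\ob,00}=2g(C_m+\tau C_n),\\
z&=\omega_{1\ob,\ob1}=4g^2\tau,& Z&=\tr\,\omega=2(C_N+\tau).
\end{aligned}
\end{equation}
Note that $p_0>0$. The matrix $\omega$ and its partial transpose are both positive exactly when
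\begin{equation}\label{ppt}
|u|,|v|\leq p_1,\qquad z\leq p_\pm,\qquad 2u^2\leq p_0(p_++z),\qquad 2v^2\leq p_0(p_-+z).
\end{equation}
With $(x)_+=\max(x,0)$, the negativity $\mathcal E$ \cite{ViW} is given by
\begin{equation}\label{neg}
Z\mathcal E=2(|v|-p_1)_++(z-p_+)_++\tfrac12\Big(\sqrt{(p_++z-p_0)^2+8u^2}-p_+-z-p_0\Big)_+ .
\end{equation}

\subsection{Separability}\label{sep}

For two qutrits, zero negativity does not in general imply separability. We show that here it does, by averaging product vectors over the symmetries, as was done in \cite{VoW} for full orthogonal symmetry. Assume (\ref{ppt}), rescale so that $p_0=1$, and put $\kappa=\max(|u|,|v|)$. Consider
\[
|\psi\ra=|0\ra+\sqrt{2\kappa}\,e^{i\varphi}\big(\cos\vartheta\,|1\ra+\sin\vartheta\,|\ob\ra\big),
\]
and a second such vector $\psi'$ with angles $\varphi',\vartheta'$. Average the projector on $\psi\otimes\psi'$ over rotations about $z$, spin flip, exchange and complex conjugation. The result is separable, and its entries satisfy $\tilde p_0=1$, $\tilde p_1=\kappa$, $\tilde p_++\tilde p_-=2\kappa^2$ and
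\begin{align*}
\tilde p_++\tilde z&=2\kappa^2\cos^2(\vartheta-\vartheta'),&\tilde u&=\kappa\cos(\vartheta-\vartheta')\cos(\varphi-\varphi'),\\
\tilde p_-+\tilde z&=2\kappa^2\sin^2(\vartheta+\vartheta'),&\tilde v&=\kappa\sin(\vartheta+\vartheta')\cos(\varphi+\varphi').
\end{align*}
Choose $\vartheta,\vartheta'$ so that $\tilde p_\pm+\tilde z=\min(p_\pm+z,2\kappa^2)$. By (\ref{ppt}) we can then choose $\varphi,\varphi'$ so that $\tilde u=u$ and $\tilde v=v$.

Subtract this state from $\omega$, and mark the entries of the remainder with primes. We have $p_0'=u'=v'=0$ and $p_1'\geq0$. By (\ref{ppt}), $p_++p_-\geq\max(p_\pm+z)\geq2\kappa^2$, and so
\[
0\leq p'_\pm+z'=(p_\pm+z-2\kappa^2)_+\leq p_++p_--2\kappa^2=p'_++p'_- .
\]
The remainder is thus a nonnegative multiple of the average of $|1,0\ra\la1,0|$, plus an average of the above kind in which the vectors have no $|0\ra$ component. Both are separable. Hence \emph{two sites of this chain are separable if and only if their negativity is zero.}

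\section{The thermodynamic limit}

\subsection{Slow modes}\label{slow}

We return to a general family. Each eigenvalue $\lambda_k\neq1$ of $T_g$ satisfies $1-|\lambda_k|\simeq c_kg^{\nu_k}$ with a rational $\nu_k\geq0$, so its correlation length grows as $g^{-\nu_k}$. Let $\nu$ be the largest of these exponents, and give the eigenvalue $1$ the exponent $\infty$. For $a\geq0$ let $P_a(g)$ be the spectral projector onto the eigenvalues with $\nu_k>a$, and let $a'$ be the least exponent larger than $a$. Projectors of this kind are familiar from the theory of metastability \cite{Mac}. We need the following fact.

\emph{The projector $P_a(g)$ converges to a channel $\Pi_a$. If $g_j\to0$ and integers $m_j,m'_j$ satisfy
\begin{equation}\label{window}
m_jg_j^a\to\infty,\qquad m_jg_j^{a'}\to0,\qquad m'_j/m_j\to\infty,
\end{equation}
then $T_{g_j}^{n_j}\to\Pi_a$ for suitable $n_j\in[m_j,m'_j]$.} (Here $g^\infty=0$.)

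To prove it, let $h_j\to\infty$ so slowly that $D^2h_jm_j\leq m_j'$ and $h_jm_jg_j^{a'}\to0$. By Dirichlet's approximation theorem there are integers $1\leq u_j\leq h_j$ such that the phases of $\lambda_k^{u_jm_j}$ tend to zero for all $\nu_k>a$. These eigenvalues of $\Phi_j=T_{g_j}^{u_jm_j}$ then tend to $1$, and the others tend to $0$.

Any limit point $\Phi$ of the $\Phi_j$ is a channel with spectrum in $\{0,1\}$. Its powers are bounded, so the eigenvalue $1$ has no nontrivial Jordan blocks, and $\Phi^{D^2}$ is the spectral projector of that eigenvalue. Along the same subsequence
\[
P_a(g_j)=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta-\Phi_j)^{-1}d\zeta\ \longrightarrow\ \Phi^{D^2}.
\]
Since $P_a$ is meromorphic in $t$, it therefore converges as $g\to0$, and its limit $\Pi_a$ equals $\Phi^{D^2}$ for every limit point $\Phi$. We can thus take $n_j=D^2u_jm_j$.

The range of an idempotent channel has the form $\bigoplus_iM_{d_i}\otimes\rho_i\oplus0$, where $M_d$ is the full matrix algebra and the $\rho_i$ are fixed states \cite{WP}. If all $d_i=1$, the matrices in the range commute, and the channel measures $i$ and prepares $\rho_i$. Otherwise it transmits a qubit perfectly. So, as in \cite{LG}, $\Pi_a$ is EB exactly when its range is commutative. We define
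\begin{equation}\label{alpha}
\alpha=\min\{a\geq0:\ \text{the matrices in the range of $\Pi_a$ commute}\}.
\end{equation}
This number is zero or one of the $\nu_k$. Also $\alpha\leq\nu$, because $\Pi_\nu$ has rank one.

\subsection{Bounds on the range}

Suppose that $\alpha>0$ and that $\ell(g_j)g_j^\alpha\to0$ along some sequence. Take $a<\alpha$ with $a'=\alpha$, and choose $m_j\geq\ell(g_j)$ satisfying (\ref{window}). Then $\Pi_a$ is a limit of EB channels, which contradicts (\ref{alpha}). So $\ell\geq c_1g^{-\alpha}$ for some $c_1>0$. This is trivially true also for $\alpha=0$.

For the upper bound we cannot wait until $T^n$ approaches its limit, since this takes $g^{-\nu}$ steps. Instead we define, for a channel $\Phi$,
\begin{equation}
\eta(\Phi)=\inf\sum_is_1(K_i)\,s_2(K_i).
\end{equation}
The infimum is over all finite sets of Kraus operators of $\Phi$, and $s_1\geq s_2$ are the two largest singular values. Such sums, for fixed Kraus operators, are used in \cite{BFPP} to study quantum trajectories. Three properties of $\eta$ are needed.

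First, $s_1s_2$ is the norm of the second exterior power, so $\eta(\Phi\Phi')\leq\eta(\Phi)\eta(\Phi')$.

Second, $\eta(\Phi_j)\to0$ whenever $\Phi_j$ converges to an EB channel $\Psi$. To see this, take at least $D^2$ Kraus operators of $\Psi$, each of rank at most one, and write them as the columns of a matrix. This matrix equals $J(\Psi)^{1/2}U$ with $UU^\dagger=1$. The columns of $J(\Phi_j)^{1/2}U$ are Kraus operators of $\Phi_j$, and they converge to those of $\Psi$.

Third, if $\eta(\Phi)<\delta$, there is an EB map $\Psi$ with $\|J(\Phi)-J(\Psi)\|_1\leq2D\delta$. We obtain it by replacing each $K_i$ by its best rank one approximation $K_i'$. This changes $J$ in trace norm by at most $2\|K_i\|_2\|K_i-K_i'\|_2\leq2Ds_1(K_i)s_2(K_i)$.

Now let $\epsilon$ be the least eigenvalue of $J(T^w)$. By normality $0<\epsilon\leq1/D$, and the map $T'(X)=T^w(X)-\epsilon\,\tr(X)1$ is completely positive. Suppose that $\eta(T^n)<\epsilon/4D$, and take $\Psi$ as above for $\Phi=T^n$. Then
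\[
J(T^{w+n})=(T'\otimes\id)J(\Psi)+\epsilon\,1\otimes\big(\tr_1J(\Psi)-\tfrac12\big)+\big(\tfrac\epsilon2\,1+\Delta\big),
\]
where $\Delta=(T^w\otimes\id)(J(T^n)-J(\Psi))$ has trace norm at most $\epsilon/2$. The first term is separable. So is the second, since $\tr_1J(\Psi)\geq1-\epsilon/2$. The third is separable by \cite{GB}. Using the first property of $\eta$, we conclude that for every normal state and every $\kappa>0$,
\begin{equation}\label{amp}
\eta(T^m)<e^{-\kappa}\quad\Longrightarrow\quad\ell\leq w+m\Big\lceil\frac1\kappa\ln\frac{4D}\epsilon\Big\rceil .
\end{equation}

In our family $\epsilon$ is a positive Puiseux series, so $\ln(1/\epsilon)=O(\ln1/g)$. There is also a constant $C$ such that, for every small $g$, some $m\leq Cg^{-\alpha}$ has $\eta(T_g^m)<1/2$. Otherwise there would be $g_j\to0$ with $\eta(T_{g_j}^m)\geq1/2$ for all $m\leq m_j'=\lfloor jg_j^{-\alpha}\rfloor$. Letting $m_jg_j^\alpha\to\infty$ slowly, we satisfy (\ref{window}) with $a=\alpha$. This gives $n_j\leq m'_j$ for which $T_{g_j}^{n_j}$ tends to the EB channel $\Pi_\alpha$, contrary to the second property. Therefore
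\begin{equation}\label{bounds}
c_1g^{-\alpha}\leq\ell(g)\leq c_2\,g^{-\alpha}\ln(1/g).
\end{equation}

\subsection{The fraction of entangled separations}\label{frac}

The bounds (\ref{bounds}) still allow intermediate behavior, such as a factor $\ln\ln(1/g)$ or an oscillating one. To exclude this, fix two blocks of any sizes, and let $\varrho(t,M)$ be the fraction of the separations $1\leq n\leq M$ at which they are entangled.

Put $L=\ln(1/t)$. A \emph{scale} is a function $t^{-\gamma}$ or $t^{-\gamma}L$ with rational $\gamma\geq0$. Let $\Sigma$ be a finite set of scales. We say that a sequence $(t,M)$, with $t\to0$ and $M\to\infty$, has a \emph{position} if $M/\phi(t)$ has a limit in $[0,\infty]$ for each $\phi\in\Sigma$. The position is the list of these limits. Thus either $M\simeq x\phi$ for one scale $\phi$ and some $0<x<\infty$, or $M$ lies in a gap between scales or above them all. We prove the following.

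\emph{The set $\Sigma$ can be chosen so that $\varrho(t,M)$ converges along every sequence which has a position, and the limit depends only on that position.}

For the signs of a single linear recurrence, the existence of such densities was shown in \cite{BG}. Here we must follow them while the recurrence degenerates. Fix an integer $r$ with $\ell=o(t^{-r})$, and let $\Sigma$ contain $t^{-s}$ and $t^{-s}L$ for $s=0,\dots,r$. If $Mt^r$ does not tend to zero, then $\varrho\leq\ell/M\to0$. So we may assume $Mt^r\to0$.

\medskip\noindent\textbf{Step 1: Exponential sums.}
By the Tarski--Seidenberg theorem \cite{BCR}, separability of $\omega_n$ is decided by the signs of finitely many real polynomials in the real and imaginary parts of its entries. By (\ref{omega}), for $n\geq D^2$ each of them is a finite sum
\begin{equation}\label{F}
F(t,n)=\sum_\lambda F_\lambda(t,n)\,\lambda(t)^n .
\end{equation}
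Here the $\lambda$ are distinct nonzero analytic functions, and the $F_\lambda$ are polynomials in $n$ with meromorphic coefficients.

The limits of $\lambda/|\lambda|$ as $t\to0^+$ generate a finitely generated abelian group. Let $Q$ be the order of its torsion subgroup. We treat each residue class of $n$ modulo $Q$ separately, which replaces $\lambda$ by $\lambda^Q$ and $M$ by $M/Q$. We may therefore assume that this group is torsion free. We discard any $F$ which vanishes identically.

\medskip\noindent\textbf{Step 2: Dominant terms.}
Let $(t,n)$ have a position, and let $s$ be the largest integer with $nt^s\to\infty$. Then $y=nt^{s+1}$ has a finite limit $y_0$. Write $\ln\lambda=b(t)+t^{s+1}h(t)$, where $h$ is analytic and $b$ is an integer multiple of $\ln t$ plus a polynomial of degree at most $s$. We take the imaginary part of its constant term in $[0,2\pi)$. Collecting the terms with equal $b$ gives
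\[
F=\sum_bG_b(t,y)\,e^{nb(t)} .
\]
Up to a power of $t$, each $G_b$ is holomorphic for small $t$ and all $y$. It is not identically zero, because exponentials $e^{yh}$ with different $h$ are independent over polynomials in $y$.

If $y_0>0$, write $G_b=t^a(f_b(y)+O(t))$ with $f_b$ entire and nonzero. We exclude the countably many positions where $f_b(y_0)=0$. If $y_0=0$, expand $G_b$ in monomials $t^ay^j$. Finitely many of those which occur are minimal under divisibility, and each of the others is a multiple of one of these by a monomial that tends to zero. In both cases $F$ becomes a finite sum of terms
\[
c\,t^an^je^{nb(t)}(1+o(1)),\qquad c\neq0,
\]
with distinct triples $(a,j,b)$. Apart from a bounded quantity, the logarithm of the ratio of the moduli of two terms is
\[
\Gamma=n\,\mathrm{Re}(b-b')-(a-a')L+(j-j')\ln n,
\]
and $\ln n=O(L)$. There are three cases.

\textbf{Case a:} $\mathrm{Re}(b-b')$ contains $\ln t$ or a power of $t$ below $t^s$. The first term of $\Gamma$ is then at least of order $nL$ or $1/t$. So $\Gamma\to\pm\infty$ with a fixed sign.

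\textbf{Case b:} $\mathrm{Re}(b-b')=\kappa t^s$ with $\kappa\neq0$. Then $\Gamma=\kappa nt^s(1+o(1))+\kappa'L$ for a constant $\kappa'$. So $\Gamma\to\pm\infty$, with a sign fixed by the limit of $nt^s/L$, except for at most one positive value of that limit. We exclude this position.

\textbf{Case c:} $\mathrm{Re}(b-b')=0$. If $j=j'$, then $\Gamma$ is zero or tends to $\pm\infty$ with a fixed sign. Otherwise $\Gamma=(j-j')\ln(nt^\gamma)$ with $\gamma=(a-a')/(j-j')$, and we add $t^{-\gamma}$ to $\Sigma$ if $0<\gamma<r$. Then $\Gamma\to\pm\infty$ with a sign fixed by the position, unless $n\simeq xt^{-\gamma}$.

Only finitely many scales have been added. The position now determines the dominant terms, and they all have the same $\mathrm{Re}\,b$. Hence
\begin{equation}\label{dom}
F(t,n)=H(t,n)\Big[\sum_\theta c_\theta\,e^{in\theta(t)}+o(1)\Big],\qquad H>0,
\end{equation}
where the $\theta=\mathrm{Im}\,b$ are distinct polynomials. Each $c_\theta$ is a nonzero constant or, when $n\simeq xt^{-\gamma}$, a nonzero polynomial in $x$, whose zeros we exclude. So outside countably many positions, none of which is a gap, (\ref{dom}) holds with nonzero coefficients that depend only on the position.

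\medskip\noindent\textbf{Step 3: Phases.}
Let $n$ run over a window of $W$ consecutive integers, with $W/n\to0$ and $Wt^s\to\infty$. All choices of $n$ in the window have the same position, so (\ref{dom}) holds uniformly there.

Let $\chi$ be an integer combination of the $\theta$ which occur for the various $F$. If $e^{i\chi(t)}\equiv1$ we call it a relation. Otherwise $|e^{i\chi(t)}-1|\geq\mathrm{const}\cdot t^s$, and the average of $e^{in\chi}$ over the window tends to zero. By Weyl's criterion, the vectors $(e^{in\theta})_\theta$ become uniformly distributed on the closed group $\mathcal G$ of phase vectors which obey all the relations.

By Step 1, if a nonzero multiple of $\chi$ is a relation, then so is $\chi$. Hence $\mathcal G$ is connected. Distinct $\theta$ define distinct characters of $\mathcal G$. The sum in (\ref{dom}) is therefore a nonzero real analytic function on $\mathcal G$, and it vanishes only on a set of measure zero. It follows that the joint distribution of the signs of the $F$ over the window converges. So does the fraction of entangled separations in the window, and its limit depends only on the position.

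\medskip\noindent\textbf{Step 4: Averaging.}
Up to an error $O(W/M)$, $\varrho(t,M)$ is the average over $0<x<1$ of the fraction in the window starting at $xM$. The position of $xM$ is determined by $x$ and the position of $M$, and it is an excluded one for at most countably many $x$. Dominated convergence completes the proof.

\subsection{Limiting form of the range}

Suppose first that at least one block is long. For fixed $n$, each polynomial of Step 1 has constant sign for small $t$. So either $R$ is eventually constant, or $R\to\infty$.

In the second case $\varrho(t,M)=\min(1,R/M)+O(1/M)$. Taking $M=x\phi$ for all $x>0$, we see from Section \ref{frac} that $R/\phi$ has a limit in $[0,\infty]$ for each $\phi\in\Sigma$. If none of these limits were finite and positive, $M=R$ and $M=2R$ would have the same position. But their fractions tend to $1$ and $1/2$. Hence
\begin{equation}\label{R}
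R(g)\simeq c'g^{-\alpha'}(\ln1/g)^{\beta'},\qquad\alpha'\in\mathbb Q\cap[0,\alpha],\quad\beta'\in\{0,1\}.
\end{equation}
For two long blocks (\ref{bounds}) forces $\alpha'=\alpha$, and this proves (\ref{main}).

It remains to find $\beta$. If $\beta=0$, the channels $T_g^{\ell(g)}$ have an EB limit point, and $\ell g^\alpha$ is bounded. Conversely, suppose that $T_{g_j}^{m_j}$ tends to an EB channel with $m_jg_j^\alpha$ bounded. Then we can let $\kappa\to\infty$ in (\ref{amp}), and $\ell(g_j)=o(g_j^{-\alpha}\ln1/g_j)$. This rules out $\beta=1$. We have reached the main result.

\emph{For every analytic family of normal states, (\ref{main}) holds with $\alpha$ given by (\ref{alpha}). Moreover $\beta=0$ if and only if the channels $T_g^n$, with $g\to0$ and $ng^\alpha$ bounded, have an EB limit point.}

Since $\Pi_0$ projects onto the eigenvalues of $T_0$ of modulus one, the channel $T_0$ alone decides the type of divergence:
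\begin{itemize}
\item The range diverges as a power, possibly times a logarithm, if the eigenmatrices of $T_0$ with unimodular eigenvalues do not commute.
\item It diverges as $\ln(1/g)$ if they commute but no power of $T_0$ is EB.
\item It stays bounded if some power of $T_0$ is EB.
\end{itemize}

Another consequence is that $\ell\simeq cg^{-\nu}$ whenever $\alpha=\nu$ and no Schmidt weight tends to zero. Indeed $J(\Pi_\nu)=\rho(0)\otimes1$ is then an interior point of the separable cone. If $\ell g^\nu\to\infty$, Section \ref{slow} would give $n_j<\ell(g_j)$ with $T_{g_j}^{n_j}\to\Pi_\nu$, which is impossible.

When both blocks are short, for instance two single sites, the entangled separations need not form an interval. Let $\phi$ be the largest scale in $\Sigma\setminus\{1\}$ for which $\varrho(t,x\phi)$ has a positive limit for some $x$, and put $\phi=1$ if there is none. At any larger scale $\phi'$ the limit is zero for every $x$. It is then also zero in the gap just below $\phi'$, as we see by letting $x\to0$ slowly with $t$. Thus, \emph{for any two blocks there is a scale $\phi=O(\ell)$ such that $\varrho(t,M)\to0$ whenever $M/\phi\to\infty$, while, unless $\phi=1$, a finite fraction of the separations of order $\phi$ is entangled.}

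\subsection{Examples}

A Pauli channel with eigenvalues $1,\lambda_x,\lambda_y,\lambda_z$ is EB exactly when $|\lambda_x|+|\lambda_y|+|\lambda_z|\leq1$ \cite{Ruskai}. Below, $a$ and $b$ are integers with $0\leq a\leq b$ and $b\geq1$.

\textbf{Case a:} Take the matrices $1$, $\frac12g^a\sigma_z$, $g^b\sigma_x$, $g^b\sigma_y$. Then $1-\lambda_x=1-\lambda_y$ is of order $g^{2a}$, and $1-\lambda_z$ is of order $g^{2b}$. So $\nu=2b$, and $\ell$ is the least $n$ with $2\lambda_x^n\leq1-\lambda_z^n$. This gives $\alpha=2a$, with $\beta=1$ for $a<b$ and $\beta=0$ for $a=b$.

\textbf{Case b:} Take $1$, $\sigma_z$, $g^b\sigma_x$, $g^b\sigma_y$. Now $\lambda_x=\lambda_y=0$, so $\ell=1$ although $\nu=2b$. For $a\geq1$, form the tensor product with the chain of Case a in which both exponents equal $a$. The product has $\nu=2b$, $\alpha=2a$ and $\beta=0$.

\textbf{Case c:} Take $\mathrm{diag}(\sqrt{1-g^4},\sqrt{1-g^2})$, $g|0\ra\la1|$ and $g^2|1\ra\la0|$. Here $\nu=2$, and the smaller Schmidt weight is $p=g^2/(1+g^2)$. For two qubits the partial transpose decides separability \cite{HHH}, so $T^n$ is EB exactly when
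\[
(1-g^2)^n(1-g^4)^n\leq p(1-p)\big[1-(1-g^2-g^4)^n\big]^2 .
\]
Hence $\ell\simeq2g^{-2}\ln(1/g)$, that is, $\alpha=\nu$ and $\beta=1$.

These cases realize every rational $\alpha/\nu\in[0,1]$ with both values of $\beta$, in bond dimension at most four.

The spin one chain has $\alpha=\nu=1$ and $\beta=0$. Its transfer matrix is a Pauli channel, and for $g\leq1/2$ its $n$-th power is EB exactly when $S_n\geq1$. For two single sites we let $m\to\infty$ in (\ref{entries}). Only the condition on $u^2$ in (\ref{ppt}) can then fail, and it fails exactly when
\begin{equation}\label{inf}
(1+2g)^nS_n<1 .
\end{equation}
This inequality was found in \cite{AKM} for the negativity. By Section \ref{sep} it is the exact condition for entanglement. Thus
\begin{equation}
\ell\simeq\frac{\ln(1+\sqrt2)}{2g},\qquad R_{\rm sites}\simeq\frac{\ln3}{4g},\qquad \frac{\mathcal E}{g^2}\to(3e^{-4gn}-1)_+ ,
\end{equation}
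where the last limit is taken at fixed $gn$.

\section{Systems with finite size}

\subsection{Entanglement of two long blocks}

On a ring, let two blocks be separated by arcs of $n$ and $m$ sites. Their state is given by (\ref{omega}) with $1\otimes J(T^n)\otimes\rho$ replaced by $J(T^n)\otimes J(T^m)$, where each block holds one factor of each matrix $J$. If both blocks are long, they are therefore separable exactly when $n\geq\ell$ and $m\geq\ell$. For any family, the smallest ring which contains two separable long blocks has $2\ell+2w$ sites, and its size diverges according to (\ref{main}).

\subsection{Entanglement of two distant sites}

For the spin one chain, (\ref{entries})--(\ref{neg}) give the exact answer for every $N\geq4$. Take $\tau=1$, that is, $\sigma=1$ or $N$ even. Let $N\to\infty$ with $Ng\to x>0$ and $n/N\to y$, and put $d=x(1-2y)$. Then
\[
C_n\to\cosh(x-d),\quad S_n\to\sinh(x-d),\quad C_m\to\cosh(x+d),\quad S_m\to\sinh(x+d).
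\]
We find $Z\to4\cosh^2x$ and $(v-p_1)/g\to4\cosh x\,(\cosh d-\sinh x)$. The last two terms in (\ref{neg}) are $O(g^2)$. Hence
\begin{equation}\label{scaling}
N\mathcal E\ \longrightarrow\ f(x,y)=\frac{2x\,\big(\cosh[x(1-2y)]-\sinh x\big)_+}{\cosh x}.
\end{equation}
For neighbors, $y=0$ and $f=4x/(1+e^{2x})$. This proves the scaling observed in \cite{AKM}, and shows that the exponent is exactly one.

Weaker entanglement, of order $g^2$, can survive where $f=0$. Put $X=\sinh^2x$. The same substitution in (\ref{ppt}) shows that the two sites are entangled for large $N$ if
\begin{equation}
\cosh^2d>\min\Big\{X,\ \frac{(X+1)(X+2)}{3X+1}\Big\},
\end{equation}
and separable if the reverse strict inequality holds. In particular, opposite sites of the ring become separable at $Ng=\ln(1+\sqrt2)$.

Finally, fix $g$ and $n$ and let $N$ grow. The two sites become separable above a threshold size if $(1+2g)^nS_n>1$. If (\ref{inf}) holds, they stay entangled on all sufficiently large rings. The threshold size reported in \cite{AKM} therefore exists only for separations outside the range of the infinite chain.

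\section{Conclusion}

We have determined how the range of entanglement behaves when any analytic family of normal matrix product states approaches a singular point. To summarize: 1- for long blocks the range obeys (\ref{main}), and no other behavior is possible; 2- up to a logarithm it is constant or one of the correlation lengths of the transfer matrix, selected by (\ref{alpha}), and it need not be the largest one; 3- the limiting dynamics on that scale decides whether the logarithm is present; 4- in the spin one chain the negativity gives the exact range for two sites, with the scaling function (\ref{scaling}).

Two questions remain open. We have shown that the constant $c$ in (\ref{main}) exists, but have computed it only in examples. For two short blocks in a general family, we control the fraction of entangled separations and have the bound $R\leq\ell$, but we have not proved a law for the very last entangled separation.

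\begin{thebibliography}{99}
\bibitem{Osterloh} A. Osterloh, L. Amico, G. Falci and R. Fazio, Nature {\bf 416}, 608 (2002).
\bibitem{Amico} L. Amico, F. Baroni, A. Fubini, D. Patan\`e, V. Tognetti and P. Verrucchi, Phys. Rev. A {\bf 74}, 022322 (2006).
\bibitem{FNW} M. Fannes, B. Nachtergaele and R. F. Werner, Commun. Math. Phys. {\bf 144}, 443 (1992).
\bibitem{KSZ} A. Kl\"umper, A. Schadschneider and J. Zittartz, Europhys. Lett. {\bf 24}, 293 (1993).
\bibitem{Wolf} M. M. Wolf, G. Ortiz, F. Verstraete and J. I. Cirac, Phys. Rev. Lett. {\bf 97}, 110403 (2006).
\bibitem{AKM} S. Alipour, V. Karimipour and L. Memarzadeh, arXiv:quant-ph/0702036.
\bibitem{FJS} R. Ferydouni, T. Jackson and S. O. Scalet, arXiv:2610.17038.
\bibitem{LG} L. Lami and V. Giovannetti, J. Math. Phys. {\bf 56}, 092201 (2015); {\bf 57}, 032201 (2016).
\bibitem{RJP} M. Rahaman, S. Jaques and V. I. Paulsen, arXiv:1801.05542.
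\bibitem{HRS} E. P. Hanson, C. Rouz\'e and D. Stilck Fran\c{c}a, arXiv:1902.08173.
\bibitem{Sanz} M. Sanz, D. P\'erez-Garc\'{\i}a, M. M. Wolf and J. I. Cirac, IEEE Trans. Inf. Theory {\bf 56}, 4668 (2010).
\bibitem{HSR} M. Horodecki, P. W. Shor and M. B. Ruskai, Rev. Math. Phys. {\bf 15}, 629 (2003).
\bibitem{GB} L. Gurvits and H. Barnum, Phys. Rev. A {\bf 66}, 062311 (2002).
\bibitem{ViW} G. Vidal and R. F. Werner, Phys. Rev. A {\bf 65}, 032314 (2002).
\bibitem{VoW} K. G. H. Vollbrecht and R. F. Werner, Phys. Rev. A {\bf 64}, 062307 (2001).
\bibitem{Mac} K. Macieszczak, M. Gu\c{t}\u{a}, I. Lesanovsky and J. P. Garrahan, Phys. Rev. Lett. {\bf 116}, 240404 (2016).
\bibitem{WP} M. M. Wolf and D. P\'erez-Garc\'{\i}a, arXiv:1005.4545, Theorem 8.
\bibitem{BFPP} T. Benoist, M. Fraas, Y. Pautrat and C. Pellegrini, arXiv:1703.10773.
\bibitem{BG} J. P. Bell and S. Gerhold, Israel J. Math. {\bf 157}, 333 (2007).
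\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry} (Springer, 1998).
\bibitem{Ruskai} M. B. Ruskai, Rev. Math. Phys. {\bf 15}, 643 (2003).
\bibitem{HHH} M. Horodecki, P. Horodecki and R. Horodecki, Phys. Lett. A {\bf 223}, 1 (1996).
\end{thebibliography}

\end{document}
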